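\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calX}{\mathcal X}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calT}{\mathcal T}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lift}{\operatorname{lift}}

\title{Steady States as Approximators:\\
Optimal Rates and the Cost of Detailed Balance}
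\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many states and reactions a
Markov jump process needs for its steady state to approximate a smooth
function of $d$ concentrations that enter the rates by mass action. For
targets of H\"older smoothness $\beta$, the optimal uniform error with $S$
states and $E$ reactions is $S^{-\beta/2}+E^{-\beta/d}$. If only the states
are counted, it is $S^{-\beta\min\{1/2,\,2/d\}}$, so that four inputs have the
same exponent as one. These rates are attained with polynomially bounded rate
constants and mixing times.

Under detailed balance, the optimal error is $S^{-\beta/(d+1)}$, again up to
logarithmic factors, and it is no smaller for sums of functions of one
variable. Breaking detailed balance therefore improves the exponent exactly
when there are at least two inputs.

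When the number of inputs grows, the advantage becomes exponential. We give
an explicit target that is approximated with $O(d^3)$ states, but requires
$e^{d/8}$ states at constant accuracy under detailed balance.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $x_1,\ldots,x_d$ be the concentrations of $d$ ligands, and suppose that
$\eta=(\log x_1,\ldots,\log x_d)$ lies in $\calX:=[0,1]^d$. Take an
irreducible Markov jump process with $S$ states and $E$ reactions, in which
each reaction fires either at a constant rate or at a rate proportional to
one of the $x_j$. Write $\pi_\eta$ for its invariant probability measure.
Given a set $A$ of active states, the response of the network is
\begin{equation}
  F(\eta):=\pi_\eta(A).
  \label{eq:response}
\end{equation}
This is a standard description of a receptor or a promoter. It also describes
a randomized finite automaton that reads the rolls of a die with $d+1$ faces.
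The problem studied here is how large the network must be for $F$ to
approximate a prescribed function $f$ of H\"older smoothness $\beta$.

The classical construction uses $n$ independent binding sites for each
ligand. The numbers of occupied sites are binomial, and the response is a
Bernstein polynomial in the variables $x_j/(1+x_j)$. This takes $O(n^d)$
states and, for $\beta\le2$, gives the error
\begin{equation}
  O(n^{-\beta/2})=O\bigl(S^{-\beta/(2d)}\bigr).
  \label{eq:bernstein}
\end{equation}
That network satisfies detailed balance. In every network with this property,
the steady state has the Gibbs form
\begin{equation}
  \pi_\eta(s)\propto b_s\,e^{\ip{N_s,\eta}},
  \label{eq:intro-gibbs}
\end{equation}
so each state contributes a single exponential. A driven network is not
subject to \eqref{eq:intro-gibbs}. What it gains thereby has been studied
under the name of the Hopfield barrier by Estrada, Wong, DePace and
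Gunawardena~\cite{Estrada2016}, and as a question of computational
expressivity by Floyd, Dinner, Murugan and Vaikuntanathan~\cite{Floyd2025}.
To our knowledge, the optimal exponent in \eqref{eq:bernstein} has not been
determined for any $d\ge2$, with or without detailed balance.

We determine both exponents for every $d$ and every $\beta>0$. Up to powers of
$\log S$, the optimal worst-case error is
\begin{equation}
  S^{-\beta/2}+E^{-\beta/d}.
  \label{eq:intro-main}
\end{equation}
The first term comes from the limited sensitivity of a process with $S$
states, and the second from the number of rate constants. Since $E$ can be of
order $S^2$, the number of states needed for accuracy $\varepsilon$ is, up to
logarithmic factors,
\begin{equation}
  \varepsilon^{-\max\{2,\,d/2\}/\beta}\quad\text{in general},
  \qquad
  \varepsilon^{-(d+1)/\beta}\quad\text{under detailed balance}.
  \label{eq:intro-states}
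\end{equation}
For comparison, \eqref{eq:bernstein} requires $\varepsilon^{-2d/\beta}$
states.

Two special cases show the role of detailed balance most clearly. For $d=1$,
the optimal error has the exact order $(S\log S)^{-\beta/2}$ in both classes
of networks. For additive targets in any fixed dimension, the same exact
order holds for general networks, while networks in detailed balance still
need the second quantity in \eqref{eq:intro-states}. Letting $d$ grow gives
an exponential separation. For general targets with $d\ge2$, our upper and
lower bounds differ by a power of $\log S$, which we do not determine.

Earlier limits on steady-state responses concern other measures of
performance. Martinez-Corral, Nam, DePace and
Gunawardena~\cite{MartinezCorral2024} study the sharpness of equilibrium
responses to one input, and Owen and Horowitz~\cite{OwenHorowitz2023} bound
the sensitivity of a general network by a count of its states. Chen and
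Limmer~\cite{ChenLimmer2026} relate the accuracy of a computation to entropy
production. Lipka-Bartosik et al.~\cite{LipkaBartosik2026} prove universal
approximation in a different model of driven steady states. The closest
mathematical predecessor is the theorem of Leighton and
Rivest~\cite{LeightonRivest1986} that an automaton with $S$ states estimates
the bias of a coin with optimal squared error of order $1/S$. Like theirs, our
lower bound on the number of states starts from the Markov chain tree theorem.

Our networks sample a grid point near $\eta$ without ever storing all of it.
They read half of its coordinates, guess the other half, and then check the
guess. The division into two halves joined by a dense layer is borrowed from
the theory of rectifier circuits, which goes back to
Lupanov~\cite{Lupanov1956}. Digits are read from the least significant one
upward, as in Kitaev's phase estimation~\cite{Kitaev1995}, so that the
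expensive measurements are made while little is stored. The measurements use
counters with Gaussian stationary laws, as in Jain and
Tyagi~\cite{JainTyagi2018}, and the result is held in slowly decaying states,
as in Hellman and Cover~\cite{HellmanCover1970}.

Section~\ref{sec:setup} defines the networks and the approximation errors, and
Section~\ref{sec:representations} records two representations of the
response. The general rates are stated in Section~\ref{sec:main}, and the
results under detailed balance in Section~\ref{sec:db}.
Sections~\ref{sec:proof-main} and~\ref{sec:proof-rest} contain the proofs.
Appendix~\ref{app:automata} gives the correspondence with finite automata.

\section{Network Setup}
\label{sec:setup}

\subsection{Networks and responses}

Set $\eta_0:=0$.

\begin{definition}[Network]
A network consists of a finite set of states, a subset $A$ of active states,
and a finite set of reactions. A reaction $r$ leads from one state to a
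different state. It has a label $j(r)\in\{0,\ldots,d\}$ and a rate constant
$k_r>0$, and it fires at rate
\[
  q_\eta(r):=k_r\,e^{\eta_{j(r)}}.
\]
The directed graph formed by the reactions is required to be strongly
connected.
\end{definition}

The invariant probability measure $\pi_\eta$ is then unique, and the response
is defined by \eqref{eq:response}. Parallel reactions are allowed. Those with
the same label can be merged, so a network with $S$ states never needs more
than $(d+1)S^2$ reactions. The mixing time is the first time at which the law
of the process is within $1/4$ of $\pi_\eta$ in total variation, for every
initial state and every $\eta\in\calX$.

\subsection{Targets and approximation errors}

Fix $\beta>0$ and put $\bar\beta:=\lceil\beta\rceil-1$. Let $\calH_d^\beta$ be
the class of functions $f:\R^d\to[1/4,3/4]$ whose partial derivatives of order
at most $\bar\beta$ are bounded by $1$, and whose partial derivatives of order
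$\bar\beta$ are H\"older continuous with exponent $\beta-\bar\beta$ and
constant $1$. Its additive subclass is
\[
  \calH_{d,\mathrm{add}}^\beta
  :=\Bigl\{\eta\mapsto\frac1d\sum_{j=1}^d f_j(\eta_j):
      f_1,\ldots,f_d\in\calH_1^\beta\Bigr\}.
\]
For a class $\mathcal F$, define
\[
  R(\mathcal F;S,E):=\sup_{f\in\mathcal F}\inf_F\|F-f\|_{\calX},
  \qquad
  \|u\|_{\calX}:=\sup_{\eta\in\calX}|u(\eta)|,
\]
where $F$ ranges over the responses of networks with at most $S$ states and at
most $E$ reactions. We write $R(\mathcal F;S)$ when the number of reactions is
unrestricted.

\section{Representations and Assumptions}
\label{sec:representations}

\subsection{Notation}

The Euclidean norm is denoted by $|\cdot|$, and the supremum norm on $\R^d$ by
$\|\cdot\|_\infty$. The letters $c$ and $C$ denote positive constants that
depend only on $d$ and $\beta$ and may differ between occurrences. Throughout,
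$S\ge3$.

\begin{definition}[Exponential representation]
An exponential representation of $F$ is an identity $F=P/Q$ on $\calX$, where
\[
  Q(\eta)=\sum_\nu b_\nu e^{\ip{N_\nu,\eta}},
  \qquad b_\nu>0,\quad N_\nu\in\R^d,
\]
is a finite sum and $P$ is the sum of some of its terms. We put
\[
  \calD_Q(\eta,\eta')
  :=\log Q(\eta)+\log Q(\eta')-2\log Q\Bigl(\frac{\eta+\eta'}2\Bigr).
\]
\end{definition}

The function $\log Q$ is convex, so $\calD_Q\ge0$.

\subsection{Tree representation}

The Markov chain tree theorem~\cite{LeightonRivest1986} states that
\begin{equation}
  \pi_\eta(s)\propto\sum_{\mathsf t\to s}\ \prod_{r\in\mathsf t}q_\eta(r),
  \label{eq:tree}
\end{equation}
where the sum is over the spanning trees of reactions directed toward $s$.
Hence the response of a network with at most $S$ states has an exponential
representation with
\begin{equation}
  N_\nu\in\{0,\ldots,S-1\}^d.
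  \label{eq:tree-exponents}
\end{equation}

\subsection{Detailed balance}

The following condition is imposed only where it is mentioned.

\medskip\noindent\textbf{Assumption [DB].}
The reactions can be arranged in opposite pairs $r:s\to s'$ and
$\bar r:s'\to s$ such that
\[
  \pi_\eta(s)\,q_\eta(r)=\pi_\eta(s')\,q_\eta(\bar r),
  \qquad\eta\in\calX.
\]

\medskip
Without parallel reactions, this says that the process is reversible for
every $\eta$. We write $R^{\mathrm{db}}(\mathcal F;S)$ for the analogue of
$R(\mathcal F;S)$ in which only networks satisfying [DB] are admitted.

\begin{proposition}[Gibbs representation]
\label{prop:gibbs}
Suppose that a network with at most $S$ states satisfies [DB]. Then there are
$b_s>0$ and $N_s\in\Z^d$ such that
\[
  \pi_\eta(s)=\frac{b_se^{\ip{N_s,\eta}}}{Q(\eta)},
  \qquad Q(\eta)=\sum_sb_se^{\ip{N_s,\eta}},
\]
and $|N_s-N_{s'}|\le\sqrt2$ whenever a reaction joins $s$ to $s'$. If
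$s(\eta)$ is a state of largest $\pi_\eta$-probability, then
\begin{equation}
  \calD_Q(\eta,\eta')
  \le2\log S+\tfrac12\ip{N_{s(\eta)}-N_{s(\eta')},\eta-\eta'},
  \qquad\eta,\eta'\in\calX.
  \label{eq:dominant}
\end{equation}
\end{proposition}

\section{Optimal Approximation Rates}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $d\ge1$, $\beta>0$ and $S\le E\le(d+1)S^2$. Then
\begin{equation}
  c\bigl\{(S\log S)^{-\beta/2}+(E\log S)^{-\beta/d}\bigr\}
  \le R(\calH_d^\beta;S,E)
  \le C(\log S)^\beta\bigl\{S^{-\beta/2}+E^{-\beta/d}\bigr\}.
  \label{eq:main}
\end{equation}
The upper bound is attained by networks with rate constants in $[S^{-C},C]$
and mixing time at most $S^C$.
\end{theorem}

The two extreme choices of $E$ give the following exponents.

\begin{corollary}
\label{cor:exponents}
As $S\to\infty$,
\[
  R(\calH_d^\beta;S)=S^{-\beta\min\{1/2,\,2/d\}+o(1)},
  \qquad
  R(\calH_d^\beta;S,S)=S^{-\beta\min\{1/2,\,1/d\}+o(1)}.
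\]
\end{corollary}

For additive targets, which include all targets when $d=1$, the logarithm can
also be determined.

\begin{proposition}
\label{prop:additive}
For every $d\ge1$ and $\beta>0$,
\[
  c(S\log S)^{-\beta/2}
  \le R(\calH_{d,\mathrm{add}}^\beta;S)
  \le C(S\log S)^{-\beta/2}.
\]
\end{proposition}

\subsection{Relation to earlier results}

\subsubsection{Polynomials with positive coefficients}

For one variable, rates of order $n^{-\beta/2}$ for polynomials of degree $n$
with constrained Bernstein coefficients appear in the work of
Lorentz~\cite{Lorentz1963} and of Holtz, Nazarov and Peres~\cite{HNP2011}.
Networks produce ratios of such polynomials.
Proposition~\ref{prop:additive} shows that the exponent $\beta/2$ cannot be
improved by any choice of denominator. Corollary~\ref{cor:exponents} shows
that the same exponent is available for all targets if and only if $d\le4$.

\subsubsection{Finite automata}

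Mossel and Peres~\cite{MosselPeres2005} characterize the functions of an
unknown bias that finite automata produce exactly. Morina,
{\L}atuszy\'nski, Nayar and Wendland~\cite{Morina2022} realize rational
functions of the law of a die through stationary distributions of Markov
chains. By Proposition~\ref{prop:automata}, the first formula of
Corollary~\ref{cor:exponents} is the optimal rate at which the stationary
output of a randomized automaton can approximate a smooth function of that
law. The related theory of inference with finitely many states is surveyed by
Berg, Ordentlich and Shayevitz~\cite{BOS2024}.

\section{The Cost of Detailed Balance}
\label{sec:db}

\begin{theorem}
\label{thm:db}
For every $d\ge1$ and $\beta>0$,
\[
  c\bigl\{S(\log S)^d\bigr\}^{-\beta/(d+1)}
  \le R^{\mathrm{db}}(\calH_{d,\mathrm{add}}^\beta;S)
  \le R^{\mathrm{db}}(\calH_d^\beta;S)
  \le C(S\log S)^{-\beta/(d+1)}.
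\]
\end{theorem}

For $d=1$ this agrees with Proposition~\ref{prop:additive} up to constants.
For $d\ge2$ the exponent $\beta/(d+1)$ is strictly smaller than both exponents
in Corollary~\ref{cor:exponents}. Thus sparse driven networks already have a
better rate than equilibrium networks with any number of reactions.

We next keep the accuracy fixed and let $d$ grow. Define
\[
  f_d^*(\eta):=\frac12+\frac1{4d}\sum_{j=1}^d\cos(2\pi d\,\eta_j).
\]

\begin{theorem}
\label{thm:exponential}
The following statements hold for all sufficiently large $d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some network with at most $301d^3$ states and mixing time polynomial in
$d$ has $\|F-f_d^*\|_{\calX}\le1/d$.
\item Every network that satisfies [DB] and has $\|F-f_d^*\|_{\calX}\le1/32$
has at least $e^{d/8}$ states.
\end{enumerate}
\end{theorem}

\begin{remark}
These results count states. A molecule with many binding sites can have
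exponentially many states, so they differ in kind from comparisons at a fixed
number of sites, such as those in \cite{Estrada2016,MartinezCorral2024}. None
of our lower bounds restricts the rate constants or the mixing time.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

\subsection{Approximation by discrete Gaussian averages}

Put $\Lambda_m:=\{-m,\ldots,2m\}$. Call a pair $(m,n)$ of positive integers
admissible if $m$ divides $n$ and $n\le m^2$. For such a pair and $y\in[0,1]$,
let $\gamma_{m,n,y}$ be the probability measure on $\Lambda_m$ given by
\[
  \gamma_{m,n,y}(i)\propto\exp\Bigl\{-\frac n2\Bigl(\frac im-y\Bigr)^2\Bigr\}.
\]
One of the weights on the right is at least $e^{-1/8}$. Hence, for
$Z\sim\gamma_{m,n,y}$ and $t>0$,
\begin{equation}
  \Pp(|Z/m-y|>t)\le5m\,e^{-nt^2/2}.
  \label{eq:tail}
\end{equation}

Let $\phi_n$ be the density of $N(0,n^{-1}I_d)$. We use Bernstein's
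inequalities~\cite{Boas1954} in the following form. If $u$ is bounded and its
Fourier transform is supported in $[-\Omega,\Omega]^d$, then $u$ is entire and
\begin{equation}
  \|\partial_ju\|_\infty\le\Omega\|u\|_\infty,
  \qquad
  |u(z+\mathrm iy)|\le\|u\|_\infty\, e^{\Omega\sum_j|y_j|},
  \quad z,y\in\R^d.
  \label{eq:bernstein-ineq}
\end{equation}
The first lemma is a standard estimate for Gaussian quasi-interpolation;
compare Maz'ya and Schmidt~\cite{MazyaSchmidt2007}.

\begin{lemma}
\label{lem:quadrature}
Let $(m,n)$ be admissible, let $\eta\in\calX$, and let $Z$ have independent
coordinates $Z_j\sim\gamma_{m,n,\eta_j}$. If $\|u\|_\infty\le1$ and the
Fourier transform of $u$ is supported in $[-m,m]^d$, then
\[
  \bigl|\E u(Z/m)-(u*\phi_n)(\eta)\bigr|
  \le C\bigl(e^{-13m^2/n}+e^{-n/8}\bigr).
\]
\end{lemma}

\begin{proof}
Put $H(z):=u(z)\phi_n(z-\eta)$ and
$\widehat H(\xi):=\int H(z)e^{-\mathrm i\ip{\xi,z}}\,dz$. Poisson summation
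gives
\[
  m^{-d}\sum_{i\in\Z^d}H(i/m)
  =(u*\phi_n)(\eta)+\sum_{k\in\Z^d\setminus\{0\}}\widehat H(2\pi mk).
\]
Shift the contour of integration by $-\mathrm i\xi/n$ and apply
\eqref{eq:bernstein-ineq}. Since $\sum_j|k_j|\le|k|^2$,
\[
  |\widehat H(2\pi mk)|
  \le\exp\{-(2\pi^2-2\pi)m^2|k|^2/n\}
  \le e^{-13m^2|k|^2/n}.
\]
These bounds sum to at most $Ce^{-13m^2/n}$, because $m^2\ge n$. If
$i\notin\Lambda_m^d$, then $|i/m-\eta|>1$. Such terms contribute at most
$Cn^{d/2}e^{-n/4}\le Ce^{-n/8}$ to the left side. Finally, $\E u(Z/m)$ is the
sum over $\Lambda_m^d$ divided by the same sum for $u=1$. This proves the
claim when its right side is small, and otherwise it holds after enlarging
$C$.
\end{proof}

\begin{lemma}
\label{lem:approximation}
Let $m$ be sufficiently large and put
\begin{equation}
  n:=m\Bigl\lceil\frac m{\beta\log m}\Bigr\rceil.
  \label{eq:n}
\end{equation}
For every $f\in\calH_d^\beta$ there is $g:\Lambda_m^d\to[1/8,7/8]$ such that,
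with $Z$ as in Lemma~\ref{lem:quadrature},
\[
  |\E g(Z)-f(\eta)|\le Cm^{-\beta},\qquad\eta\in\calX.
\]
\end{lemma}

\begin{proof}
For large $m$, the pair $(m,n)$ is admissible and
$\frac\beta2\log m\le m^2/n\le\beta\log m$. Put $\alpha:=\min\{\beta,1\}$ and
$\Omega:=m\sqrt{\alpha/(d\beta)}\le m$. Fix a real Schwartz function $\chi$
whose Fourier transform is supported in $[-1,1]^d$ and equals $1$ near the
origin, and let $f_\Omega:=f*\{\Omega^d\chi(\Omega\,\cdot)\}$. All moments of
$\chi$ of positive order vanish, and $\int\Delta\chi=0$. Taylor's formula and
the $\alpha$-H\"older continuity of $f$ therefore give
\[
  \|f_\Omega-f\|_\infty\le C\Omega^{-\beta},
  \qquad
  \|\Delta f_\Omega\|_\infty\le C\Omega^{2-\alpha}.
\]
Define
\[
  G:=\sum_{k\ge0}\frac1{k!}\Bigl(-\frac\Delta{2n}\Bigr)^kf_\Omega.
\]
This multiplies the Fourier transform of $f_\Omega$ by $e^{|\xi|^2/(2n)}$, so
$G*\phi_n=f_\Omega$. By \eqref{eq:bernstein-ineq},
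\[
  \|G-f_\Omega\|_\infty
  \le C\Omega^{-\alpha}e^{d\Omega^2/(2n)}
  \le Cm^{-\alpha/2}.
\]
Thus $G$ takes values in $[1/8,7/8]$ for large $m$. Set $g(i):=G(i/m)$ and
apply Lemma~\ref{lem:quadrature} to $G$.
\end{proof}

\subsection{Realization of sampling programs}

\begin{definition}[Program]
A program has two terminals, $0$ and $1$, and finitely many nodes, one of
which is initial. A node $v$ carries an admissible pair $(m_v,n_v)$ and an
index $j_v\in\{1,\ldots,d\}$. At $v$, the program makes a fresh draw
$i\sim\gamma_{m_v,n_v,\eta_{j_v}}$ and moves to a terminal or to another node
$w\ne v$ with probability $p_v(i,w)$. These probabilities do not depend on
$\eta$.

The value of the program is the probability of ending at terminal $1$ from the
initial node. Its size is $\sum_v(3n_v+1)$, and its transitions are the
triples $(v,i,w)$ with $p_v(i,w)>0$.
\end{definition}

A node that only makes a random choice is obtained by taking $m_v=n_v=1$ and
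ignoring the draw.

\begin{proposition}
\label{prop:compile}
Let a program have size $\Sigma$ and $M$ transitions, and let $T\ge100$ be an
integer. Suppose that $n_v\le T$ for all $v$, that all nonzero $p_v(i,w)$ are
at least $1/T$, and that the expected number of steps to a terminal is at most
$T$ from every node and for every $\eta\in\calX$. Then there is a network with
at most $\Sigma+2$ states and $2\Sigma+M+2$ reactions whose response is within
$1/T$ of the value of the program on $\calX$. Its rate constants lie in
$[T^{-11},e]$, and its mixing time is at most $T^{12}$.
\end{proposition}

\begin{proof}
We first treat one node, omit its index, and write $y=\eta_{j_v}$. Its counter
has state set $\Lambda_n$, with a reaction $\ell\to\ell+1$ of rate
$e^{-(\ell+1/2)/n}e^y$ and a reaction $\ell+1\to\ell$ of rate $1$. Let $L$ be
the generator. The stationary law is $\rho=\gamma_{n,n,y}$. Put
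$\calT:=(n/m)\Lambda_m$. Under $\rho(\cdot\mid\calT)$, the variable $\ell m/n$
has law $\gamma_{m,n,y}$, and $\rho(\calT)\ge e^{-1/8}/(3n+1)\ge1/(5n)$.

If $\rho(h)=0$ and $|h|\le1$, the Poisson equation $-Lu=h$ is solved by
\[
  \rho(\ell+1)\{u(\ell+1)-u(\ell)\}
  =-\sum_{k\le\ell}\rho(k)h(k)=\sum_{k>\ell}\rho(k)h(k).
\]
As $\rho$ is unimodal, all weights in one of the two sums are at most
$\rho(\ell+1)$. Hence $\max u-\min u\le9n^2$.

Stop the counter $X$ at rate $\kappa:=T^{-6}$ while it is in $\calT$, and call
the stopping time $\zeta$. Dynkin's formula gives
$|\E\int_0^\zeta h(X_t)\,dt|\le9n^2$ for every such $h$ and every initial
state. Moreover,
$\E\varphi(X_\zeta)=\kappa\,\E\int_0^\zeta(\mathbf 1_{\calT}\varphi)(X_t)\,dt$
for every function $\varphi$. Take first
$h=\mathbf 1_{\calT}\{\varphi-\rho(\varphi\mid\calT)\}$ with
$0\le\varphi\le1$, and then $h=\mathbf 1_{\calT}-\rho(\calT)$. We obtain
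\begin{equation}
  \bigl\|\operatorname{Law}(X_\zeta)-\rho(\cdot\mid\calT)\bigr\|_{\mathrm{TV}}
  \le9\kappa n^2\le9T^{-4},
  \qquad
  \E\zeta\le\frac{\kappa^{-1}+9n^2}{\rho(\calT)}\le10T^7.
  \label{eq:exit}
\end{equation}

Now give each node its own counter, entered at $\ell=0$, and each terminal one
state. From the state $in_v/m_v$ of the counter of $v$, add a reaction of rate
$\kappa p_v(i,w)$ to the entry of $w$ whenever this rate is positive. From
each terminal, add a reaction of rate $T^{-11}$ to the entry of the initial
node. Discard unreachable states and declare terminal $1$ active. The result
is strongly connected, and it has the stated numbers of states and reactions
and the stated range of rate constants.

By \eqref{eq:exit}, the sequence of counters visited can be coupled with the
program so that the two disagree before termination with probability at most
$9T^{-3}$. In particular, from any entry, a terminal is reached within $2T$
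counters with probability at least $1/4$. The mean time to reach a terminal
from any state is therefore at most $(8T+1)10T^7\le T^9$.

The departures from the terminals are regeneration times, and the mean holding
time in a terminal is $T^{11}$. By the renewal--reward theorem, the response
is within $T^{-2}$ of the probability that the next terminal is $1$. It is
thus within $T^{-2}+9T^{-3}\le1/T$ of the value of the program.

Finally, from any state, the process is in a terminal at time $4T^9$ with
probability at least $1/2$. Run two copies independently until both are in
terminals at a multiple of this time, and then let them leave together. They
meet after a mean time of at most $16T^9+T^{11}\le2T^{11}$. Markov's
inequality bounds the mixing time by $8T^{11}\le T^{12}$.
\end{proof}

\subsection{The upper bound}

Fix $f\in\calH_d^\beta$. Let $m$ be a large power of two, and let $n$ and $g$
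be as in Lemma~\ref{lem:approximation}. We construct a small program whose
value is close to $\E g(Z)$.

\emph{Recovery from residues.}
Let $K$ be a large constant, and let $B_0$ be the least power of two with
$B_0\ge K\log m$. For each power of two $B\in[B_0,2m]$, put
$n_B:=\lceil K^2(m/B)^2\log m\rceil\le m^2$. Take independent random variables
\[
  Z_j\sim\gamma_{m,n,\eta_j},
  \qquad
  Z_{j,B}\sim\gamma_{n_B,n_B,\eta_j},
\]
and set $Y_{j,B}:=(m/n_B)Z_{j,B}$. By \eqref{eq:tail},
\[
  \Pp\bigl(|Z_j-m\eta_j|>B_0/8\bigr)\le5m^{1-K^2/(128\beta)},
  \qquad
  \Pp\bigl(|Y_{j,B}-m\eta_j|>B/8\bigr)\le5m^{2-K^2/128}.
\]
We may therefore fix $K$ so that, for large $m$, the event
\[
  \mathcal G:=\{|Y_{j,B}-Z_j|\le B/4\text{ for all }j\text{ and }B\}
\]
has probability at least $1-m^{-\beta}$.

For a residue $z$ modulo $B$ and $y\in\R$, take the integer in the class $z$
that is nearest to $y$, with a fixed rule for ties. Let $\lift_B(z,y)$ be its
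residue modulo $2B$. Define
\begin{equation}
  z_{j,B_0}:=Z_j\bmod B_0,
  \qquad
  z_{j,2B}:=\lift_B(z_{j,B},Y_{j,B}).
  \label{eq:lift}
\end{equation}
On $\mathcal G$, induction gives $z_{j,B}=Z_j\bmod B$ for all $B\le4m$. Since
$|\Lambda_m|\le4m$, the residue $z_{j,4m}$ then determines $Z_j$.

\emph{Reading a set of coordinates.}
Let $J$ be a set of $k$ coordinates. To read $J$, first draw each $Z_j$,
$j\in J$, and keep only $z_{j,B_0}$. Then, for $B=B_0,2B_0,\ldots,2m$ in turn,
go through all $j\in J$, draw $Y_{j,B}$, and replace $z_{j,B}$ by $z_{j,2B}$.
A node records the current stage and the stored residues. A stage that draws
$Y_{j,B}$ has at most $(2B)^k$ nodes, so the total size is at most
\begin{equation}
  CB_0^kn+C\sum_B(2B)^k\Bigl(\frac mB\Bigr)^2\log m
  \le Cm^{\max\{2,k\}}(\log m)^2.
  \label{eq:read-size}
\end{equation}

\emph{Checking a guess.}
Let $(b_j)_{j\in J}$ be residues modulo $4m$. To check them, perform the same
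stages in reverse order. At the stage $(j,B)$ the stored value for coordinate
$j$ is $b_j\bmod2B$. Draw $Y_{j,B}$, reject unless
\[
  \lift_B(b_j\bmod B,\ Y_{j,B})=b_j\bmod2B,
\]
and keep only $b_j\bmod B$. At the end, draw each $Z_j$ and reject unless
$Z_j\equiv b_j\pmod{B_0}$. The size again satisfies \eqref{eq:read-size}. By
\eqref{eq:lift} and induction on $B$, for every realization of the draws
exactly one guess is accepted, namely $(z_{j,4m})_{j\in J}$.

\emph{The two halves.}
Put $\nu:=\max\{2,d/2\}$. If $d\le4$ or $d$ is even, partition the coordinates
into sets $J_1,J_2$ of at most $\lceil d/2\rceil$ elements, and let
\[
  U:=(z_{j,4m})_{j\in J_1},\qquad V:=(z_{j,4m})_{j\in J_2}.
\]

If $d\ge5$ is odd, partition $\{1,\ldots,d-1\}$ into two sets of equal size
and extend $U$ and $V$ as follows. Let $B_*$ be the power of two in
$[\sqrt m,2\sqrt m)$. Append $Z_d\bmod B_*$ to $U$, and read it before the
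other entries. Append $w:=\lfloor8Y_{d,B_*}/B_*\rfloor$ to $V$, and check it
after the other entries by drawing $Y_{d,B_*}$. Each appended entry has
$O(\sqrt m)$ possible values, so carrying it multiplies
\eqref{eq:read-size} by $O(\sqrt m)$. The two new stages have size $O(m^2)$.
On $\mathcal G$ we have $|wB_*/8-Z_d|\le3B_*/8$, so the two appended entries
determine $Z_d$.

In both cases, $U$ and $V$ depend on disjoint sets of draws. They take values
in sets $\mathcal U,\mathcal V$ with
\[
  |\mathcal U|,|\mathcal V|\le Cm^\nu,
  \qquad|\mathcal U||\mathcal V|\le Cm^d.
\]
Reading $U$ and checking $V$ both have size at most $Cm^\nu(\log m)^2$. Since
$(U,V)$ determines $Z$ on $\mathcal G$ by a rule independent of $\eta$, there
is $\tilde g:\mathcal U\times\mathcal V\to[1/8,7/8]$ with
$\tilde g(U,V)=g(Z)$ on $\mathcal G$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
One round of the program consists of three parts.
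\begin{enumerate}[label=\textup{(\roman*)}]
\item Read $U$.
\item In a single step, choose $b$ uniformly from $\mathcal V$, choose a bit
$\sigma$ equal to $1$ with probability $\tilde g(U,b)$, store $(b,\sigma)$,
and forget $U$.
\item Check $b$. If it is accepted, move to terminal $\sigma$. Otherwise,
return to the initial node.
\end{enumerate}
We may regard all draws of a round as made in advance. The round succeeds
exactly when $b=V$, which has probability $1/|\mathcal V|$ whatever the draws
are. Hence the value of the program is $\E\tilde g(U,V)$. This is within
$m^{-\beta}$ of $\E g(Z)$, and so within $Cm^{-\beta}$ of $f(\eta)$.

The size is at most $Cm^\nu(\log m)^2$. Part (ii) has at most
$8|\mathcal U||\mathcal V|$ transitions, and every other node has one
transition for each value of its draw. A round has $O(\log m)$ steps. Thus
Proposition~\ref{prop:compile} applies with $T\ge m^\beta$ equal to a fixed
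power of $m$. For a constant $C_0$, it gives a network with error
$O(m^{-\beta})$, at most $C_0m^\nu(\log m)^2$ states, and at most
$C_0m^\nu(\log m)^2+C_0m^d$ reactions.

For large $S$, choose the largest power of two $m$ with
$C_0m^\nu(\log m)^2\le S/2$ and $C_0m^d\le E/2$. Since $S\le E$, the network
is within both budgets. Its error is at most
\[
  C\bigl\{(\log S)^{2\beta/\nu}S^{-\beta/\nu}+E^{-\beta/d}\bigr\}.
\]
This implies the upper bound in \eqref{eq:main}, because $\nu\ge2$ and
$S^{-2\beta/d}\le CE^{-\beta/d}$. The bounds on the rate constants and the
mixing time follow from $T\le S^C$. For bounded $S$, a two-state network with
unit rates suffices.
\end{proof}

\subsection{The lower bound in terms of states}

The next lemma shows that a response can oscillate only where the logarithm
of its denominator is strongly curved.

\begin{lemma}
\label{lem:oscillation}
Let $F=P/Q$ be an exponential representation, let $\eta,\eta'\in\calX$, and
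let $a\in[0,1]$ and $\delta\in(0,1]$. Suppose that the middle half of the
segment $[\eta,\eta']$ contains $k$ subsegments with disjoint interiors, on
each of which $\max F\ge a+\delta$ and $\min F\le a-\delta$. Then
\[
  \calD_Q(\eta,\eta')\ge k\log2-\log(2/\delta).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Write $\calD:=\calD_Q(\eta,\eta')$ and parametrize the
segment affinely by $t\in[-1,1]$. Divide $P(t)$ and $Q(t)$ by the exponential
of the tangent line to $\log Q$ at $t=0$. This changes neither $F$ nor
$\calD$. Now $Q\ge1$ on $\R$ and $\log Q(1)+\log Q(-1)=\calD$. By convexity,
$Q\le e^{\calD}$ on $[-1,1]$.

The entire function $H:=P-aQ$ satisfies
$|H(z)|\le Q(\operatorname{Re}z)\le e^{\calD}$ for $|z|\le1$. By Cauchy's
estimate, its Taylor polynomial of degree $k-1$ differs from it by at most
$2^{1-k}e^{\calD}$ on $[-1/2,1/2]$. On each of the $k$ subsegments,
$H=(F-a)Q$ takes a value at least $\delta$ and a value at most $-\delta$. If
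$2^{1-k}e^{\calD}<\delta$, the Taylor polynomial would be nonzero and would
have $k$ distinct zeros. Hence $2^{1-k}e^{\calD}\ge\delta$.
\end{proof}

We apply this to a target that oscillates in every direction. For
$0<h\le1/2$, put
\[
  \Phi(y):=\sum_{j=1}^d2^{-j}\cos y_j,
  \qquad
  f_h(\eta):=\frac12+c_*h^\beta\,\Phi(\eta/h),
\]
where $c_*=c_*(d,\beta)>0$ is so small that
$f_h\in\calH_{d,\mathrm{add}}^\beta$ for all such $h$.

\begin{lemma}
\label{lem:curvature}
There are $c_0,c_1,C_1>0$, depending only on $d$ and $\beta$, with the
following property. If $F=P/Q$ is an exponential representation and
$\|F-f_h\|_{\calX}\le c_0h^\beta$, then
\begin{equation}
  \calD_Q(\eta,\eta')\ge\frac{c_1|\eta-\eta'|}h-C_1\log\frac1h,
  \qquad\eta,\eta'\in\calX.
  \label{eq:curvature}
\end{equation}
\end{lemma}

\begin{proof}
The function $t\mapsto\Phi(y+tv)$ is nonconstant whenever $v\ne0$. Indeed, let
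$\lambda>0$ be one of the numbers $|v_j|$. The coefficient of
$e^{\mathrm i\lambda t}$ is a nonempty finite sum of terms whose moduli are
distinct powers of two, so it is not zero. By analyticity, $\Phi$ is
nonconstant on every segment of length $1$. By periodicity and compactness,
there is $\omega>0$ such that $\max\Phi-\min\Phi\ge\omega$ on every such
segment. For each of them, therefore, some
$\tau\in(\omega/2)\Z\cap[-1,1]$ satisfies
\[
  \min\Phi\le\tau-\omega/4,\qquad\max\Phi\ge\tau+\omega/4.
\]

The middle half of $[\eta,\eta']$ contains $\lfloor|\eta-\eta'|/(2h)\rfloor$
consecutive segments of length $h$. After scaling by $1/h$, one value of
$\tau$ serves at least a fraction $(1+4/\omega)^{-1}$ of them. Put
$c_0:=c_*\omega/8$, and apply Lemma~\ref{lem:oscillation} with
$a=1/2+c_*h^\beta\tau$ and $\delta=c_0h^\beta$.
\end{proof}

Suppose that a network with at most $S$ states has
$\|F-f_h\|_{\calX}\le c_0h^\beta$, with $h$ small. Use the tree representation
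and put $\psi(t):=\log Q(t,0,\ldots,0)$. This function is convex, and
$0\le\psi'\le S-1$ by \eqref{eq:tree-exponents}. Let
$\ell:=(2C_1/c_1)h\log(1/h)$. For $[t,t+\ell]\subset[0,1]$,
\eqref{eq:curvature} gives
\[
  \frac{c_1\ell}{2h}
  \le\psi(t)+\psi(t+\ell)-2\psi(t+\ell/2)
  \le\frac\ell2\{\psi'(t+\ell)-\psi'(t)\}.
\]
Summing over $\lfloor1/\ell\rfloor$ consecutive intervals yields
$S\ge ch^{-2}/\log(1/h)$. This is false for $h=c'(S\log S)^{-1/2}$ if $c'$ is
a sufficiently small constant. Consequently,
\begin{equation}
  R(\calH_d^\beta;S,E)\ge R(\calH_{d,\mathrm{add}}^\beta;S)
  \ge c(S\log S)^{-\beta/2}.
  \label{eq:state-lower}
\end{equation}

\subsection{The lower bound in terms of reactions}

This part is the usual counting argument. Warren's theorem~\cite{Warren1968}
states that $N\ge E$ real polynomials of degree at most $S$ in $E$ variables
realize at most $(4eSN/E)^E$ sign patterns in $\{-1,1\}^N$.

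Fix a smooth function $\upsilon$ with compact support in $(-1/2,1/2)^d$ and
$\upsilon(0)=1$. Let $\Gamma:=\{1/m,2/m,\ldots,1\}^d$ and $N:=m^d\ge E$. For a
small constant $c_2$, all functions
\[
  \frac12+c_2m^{-\beta}\sum_{z\in\Gamma}\sigma_z\,\upsilon\bigl(m(\eta-z)\bigr),
  \qquad\sigma\in\{-1,1\}^\Gamma,
\]
belong to $\calH_d^\beta$. If $R(\calH_d^\beta;S,E)<c_2m^{-\beta}$, then every
$\sigma$ is the sign pattern of $2F-1$ on $\Gamma$ for some network within the
two budgets.

The states, the active set and the labeled reactions can be chosen in at most
$S2^S\{(d+1)S^2+1\}^E\le S^{CE}$ ways. For each choice, \eqref{eq:tree} shows
that $2F(z)-1$ has the sign of a polynomial of degree less than $S$ in the
rate constants. Hence
\[
  2^N\le S^{CE}(4eSN/E)^E.
\]
Since $E\log(N/E)\le N/2$ and $\log2>1/2$, this implies $N\le C_2E\log S$ for
a constant $C_2\ge1$. Taking the least $m$ with $m^d>C_2E\log S$ gives
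\[
  R(\calH_d^\beta;S,E)\ge c(E\log S)^{-\beta/d}.
\]
Together with \eqref{eq:state-lower}, this completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Proofs of the other results}
\label{sec:proof-rest}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
For a reaction $r:s\to s'$, Assumption [DB] gives
\[
  \frac{\pi_\eta(s')}{\pi_\eta(s)}
  =\frac{k_r}{k_{\bar r}}\,e^{\eta_{j(r)}-\eta_{j(\bar r)}}.
\]
Multiplying along paths from a fixed state gives the Gibbs form. As $\calX$
has nonempty interior, the same identity forces
$\ip{N_{s'}-N_s,\eta}=\eta_{j(r)}-\eta_{j(\bar r)}$, and hence
$|N_s-N_{s'}|\le\sqrt2$.

Put $\bar\eta:=(\eta+\eta')/2$. From $\pi_\eta(s(\eta))\ge1/S$ and
$\pi_{\bar\eta}(s(\eta))\le1$ we obtain
\[
  \log Q(\eta)-\log Q(\bar\eta)\le\log S+\ip{N_{s(\eta)},\eta-\bar\eta}.
\]
Adding the corresponding inequality for $\eta'$ proves \eqref{eq:dominant}.
\end{proof}

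\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
Take $E=(d+1)S^2$ and $E=S$ in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
The lower bound is \eqref{eq:state-lower}. For the upper bound, apply
Lemma~\ref{lem:approximation} in dimension one to each $f_j$, and call the
resulting function $g_j$. Use the program that chooses $j$ uniformly, draws
$Z_j\sim\gamma_{m,n,\eta_j}$, and ends at terminal $1$ with probability
$g_j(Z_j)$ and at terminal $0$ otherwise. Its size is at most
$Cn\le Cm^2/\log m$, and its error is at most $Cm^{-\beta}$. Apply
Proposition~\ref{prop:compile} with $T$ a large fixed power of $m$, and take
$m$ to be a small multiple of $(S\log S)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:db}]
We begin with the upper bound. Let $m,n,g$ be as in
Lemma~\ref{lem:approximation}. Take as states the points of $\Z^d$ on the
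axis-parallel segments that join neighboring points of the grid
$(n/m)\Lambda_m^d$, and let $N_s$ be the position of $s$. Join consecutive
points on each segment. To each grid point, attach one further state with the
same position. The attached states form the active set.

With $w_i:=\exp\{-n|i|^2/(2m^2)\}$, give the grid point $(n/m)i$ the weight
$b_s=(1-g(i))w_i$ and its attached state the weight $g(i)w_i$. Give all other
states a common weight $b>0$. If $s,s'$ are joined and $N_{s'}-N_s$ is the
$j$th unit vector, use the rates $b_{s'}e^{\eta_j}$ for $s\to s'$ and $b_s$
for $s'\to s$. For an attached state, use the same formulas with $j=0$. Then
[DB] holds with $\pi_\eta(s)\propto b_se^{\ip{N_s,\eta}}$.

As $b\downarrow0$, the response converges uniformly on $\calX$ to $\E g(Z)$.
The error is thus at most $Cm^{-\beta}$ for small $b$, and the number of
states is at most $Cm^d(n/m)\le Cm^{d+1}/\log m$. Take $m$ to be a small
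multiple of $(S\log S)^{1/(d+1)}$.

For the lower bound, let $h$ be small, and suppose that a network with at most
$S$ states satisfies [DB] and $\|F-f_h\|_{\calX}\le c_0h^\beta$. We claim that
\begin{equation}
  S\ge ch^{-d-1}\{\log(1/h)\}^{-d}.
  \label{eq:db-claim}
\end{equation}
We may assume $S\le h^{-d-1}$. Apply Lemma~\ref{lem:curvature} to the Gibbs
representation. Together with \eqref{eq:dominant}, it gives
\[
  \tfrac12|N_{s(\eta)}-N_{s(\eta')}|\,|\eta-\eta'|
  \ge\frac{c_1|\eta-\eta'|}h-(C_1+2d+2)\log\frac1h.
\]
Put $\ell:=2c_1^{-1}(C_1+2d+2)h\log(1/h)$, which is less than $1$ for small
$h$. For distinct $\eta,\eta'\in\ell\Z^d\cap\calX$, it follows that
$|N_{s(\eta)}-N_{s(\eta')}|\ge c_1/h$. By Proposition~\ref{prop:gibbs}, the
states $s(\eta)$ and $s(\eta')$ are at distance at least $c_1/(\sqrt2h)$ in
the reaction graph.

The balls of radius $\lfloor c_1/(3h)\rfloor$ around these states are
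therefore disjoint. There are at least $\ell^{-d}$ of them, and by
connectedness each contains at least $c_1/(3h)$ states. This proves
\eqref{eq:db-claim}. That inequality fails for
$h=c'\{S(\log S)^d\}^{-1/(d+1)}$ if $c'$ is sufficiently small. Since
$f_h\in\calH_{d,\mathrm{add}}^\beta$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponential}]
For (i), put $n:=100d^2$ and
\[
  G(z):=\frac12+\frac14e^{2\pi^2d^2/n}\cos(2\pi dz),\qquad z\in\R.
\]
Then $G$ takes values in $[1/8,7/8]$, and
$(G*\phi_n)(z)=\frac12+\frac14\cos(2\pi dz)$. Use the program that chooses $j$
uniformly, draws $Z\sim\gamma_{n,n,\eta_j}$, and ends at terminal $1$ with
probability $G(Z/n)$ and at terminal $0$ otherwise. By
Lemma~\ref{lem:quadrature} in dimension one, its value is within $Ce^{-n/8}$
of $f_d^*$, with an absolute constant $C$. Proposition~\ref{prop:compile} with
$T=n$ gives a network with at most $d(3n+1)+6\le301d^3$ states, mixing time at
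most $n^{12}$, and error at most $Ce^{-n/8}+1/n\le1/d$.

For (ii), Hoeffding's inequality shows that a Hamming ball of radius $d/4$
contains at most a fraction $e^{-d/8}$ of $\{0,1\}^d$. Greedy selection
therefore gives at least $e^{d/8}$ vertices of $\calX$ with pairwise Hamming
distances at least $d/4$. Suppose that the network has $S<e^{d/8}$ states.
Then two of these vertices, $\eta$ and $\eta'$, have $s(\eta)=s(\eta')$, and
\eqref{eq:dominant} gives $\calD_Q(\eta,\eta')<d/4$.

If their Hamming distance is $H$, then
\[
  f_d^*\bigl((1-t)\eta+t\eta'\bigr)=a+\frac H{4d}\cos(2\pi dt),
  \qquad a:=\frac12+\frac{d-H}{4d}.
\]
The amplitude is at least $1/16$, and $[1/4,3/4]$ contains at least $d$
consecutive multiples of $1/(2d)$. Lemma~\ref{lem:oscillation} applies with
$k=d-1$ and $\delta=1/32$, and gives $\calD_Q(\eta,\eta')\ge(d-7)\log2$. For
$d\ge11$ this exceeds $d/4$, a contradiction.
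\end{proof}

\appendix

\section{Networks and Finite Automata}
\label{app:automata}

A randomized automaton on the alphabet $\{0,\ldots,d\}$ consists of stochastic
matrices $P_0,\ldots,P_d$ on a finite state set, together with a set of
accepting states. Feed it independent symbols with probabilities
$p_j=e^{\eta_j}/\sum_{k=0}^de^{\eta_k}$, and call it irreducible if
$\sum_jp_jP_j$ is irreducible.

\begin{proposition}
\label{prop:automata}
The responses of networks with $S$ states are exactly the stationary
acceptance probabilities of irreducible randomized automata with $S$ states.
\end{proposition}

\begin{proof}
Given an automaton, introduce a reaction $s\to s'$ with label $j$ and rate
constant $P_j(s,s')$ whenever $s\ne s'$ and this number is positive. The
generator is $\sum_je^{\eta_j}(P_j-I)$. It is a positive multiple of
$\sum_jp_jP_j-I$, so the two stationary laws coincide.

Conversely, multiplying all rate constants of a network by one number does not
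change $\pi_\eta$. We may thus assume that the constants of the reactions with
a given source and label sum to at most $1$. Use them as the off-diagonal
entries of the matrices $P_j$, and complete each row on the diagonal.
\end{proof}

\end{document}
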